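\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\ev}{\mathbb{E}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{exm}{Example}
\newtheorem{rmk}{Remark}

\begin{document}

\title[Asymmetrically colliding random walks]{A short proof of the scaling limit for asymmetrically colliding random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Asymmetric collisions, Cone times, Invariance principles, Reflected Brownian motions, Skorokhod problem, Triple collisions}
\subjclass[2020]{60K35, 60F17, 60J65}

\begin{abstract}
Karatzas, Pal and Shkolnikov showed that ordered jump processes on the integer lattice, whose clocks change speed when particles meet, converge under diffusive scaling to Brownian particles with asymmetric collisions. We give a short pathwise proof of this theorem. A change of time makes oscillation estimates unnecessary, and an elementary fact about planar Brownian motion replaces the Reiman--Williams boundary property. The proof also removes a sign condition on the jump rates and allows totally asymmetric collisions.
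\end{abstract}

\maketitle

\section{Introduction}

When two ordered Brownian particles meet, the local time that keeps them in order can be shared between them in any fixed proportion. Equal shares describe the order statistics of particles that pass through each other. Giving everything to one particle leads to the process of \textsc{Warren} \cite{Wa}. The general case was studied by \textsc{Karatzas, Pal \& Shkolnikov} (2016) in \cite{KPS}; see \cite{Sa} for its triple collisions and \cite{SS} for its relation to the KPZ universality class.

The main limit theorem of \cite{KPS} identifies these systems as the scaling limits of locally interacting jump processes with general waiting times. It is stated there for the gaps (Theorem 8) and for the positions (Theorem 11); we use the numbering of the arXiv version throughout. This note gives a simpler proof of both statements. The results of \cite{KPS} on named particles and on determinantal structure are separate from the limit theorem, and we do not discuss them.

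\subsection{The Setup}

Fix $n\ge2$, and write $[n]=\{1,\ldots,n\}$ and $\WW^n=\{x\in\rr^n:x_1\ge\cdots\ge x_n\}$. The limit process $R(\cdot)$ is continuous, lives in $\WW^n$, and satisfies
\begin{equation}\label{ranks}
R_k(t)=R_k(0)+B_k(t)+q_k^-\Lambda_k(t)-q_k^+\Lambda_{k-1}(t),\qquad k\in[n].
\end{equation}
Here $B_1,\ldots,B_n$ are Brownian motions started at $0$, with drifts $\mu_k$ and variances $\sigma_k^2>0$, independent of each other and of $R(0)$. For $k\in[n-1]$, the process $\Lambda_k$ is the local time at the origin of $R_k-R_{k+1}$, and
\begin{equation}\label{q}
q_k^-\ge0,\qquad q_{k+1}^+>0,\qquad q_k^-+q_{k+1}^+=1 .
\end{equation}
Terms with an index out of range, such as those containing $\Lambda_0$ or $\Lambda_n$, are always read as zero.

The rescaled jump processes satisfy an equation like \eqref{ranks} with one additional term, which measures the time that three particles spend at the same site. Without this term, convergence would follow from the continuity of the reflection map, as in \textsc{Reiman} (1984) \cite{Re}. The difficulty is to show that the term disappears in the limit.

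\subsection{The Method}

The proof in \cite{KPS} has three parts. The oscillation inequality of \textsc{Williams} (1998) \cite{Wi} is extended to allow the additional term, by induction on the dimension. This yields tightness and an invariance principle. The additional term is then removed by extending the boundary property of \textsc{Reiman \& Williams} (1988) \cite{RW}, which requires It\^o's formula for a special family of harmonic functions and a second induction, over the faces of the orthant. Related problems at corners are treated in \cite{BW} for coupled queues, in \cite{RS} for sticky particles, and in \cite{AB} for Markov chains in the quadrant. We know of no other proof of the theorem considered here.

We use none of these three parts. Instead, we measure time by the sum of ordinary time and collision time. On this clock all collision terms are Lipschitz, so they have convergent subsequences with no estimate at all. We then observe that, whenever three or more particles meet in the limit, two different linear forms of the driving Brownian motion are at a running minimum simultaneously. The values taken by one form at such times make up a Lebesgue null set, and this forces the additional term to vanish. Uniqueness for the ordinary Skorokhod problem then identifies the limit and the clock together.

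The change of time is borrowed from the work of \textsc{Kurtz} (1990) on constrained Markov processes \cite{Ku} (see also \cite{CK}); it is used in singular control as well \cite{KM}. Linear forms that increase under all boundary pushes are a standard tool, and appear in \cite{Wi}, \cite{KPS} and \cite{RS}. The link between cone points of planar Brownian motion and visits of a reflected Brownian motion to a corner goes back to \textsc{Le Gall} (1987) \cite{LG}. Apart from textbook probability, the only result that we quote is the theorem of \textsc{Harrison \& Reiman} (1981) \cite{HR} by which the limit process is constructed.

\subsection{Outline}

Section 2 recalls the construction of $R(\cdot)$ and proves the fact about planar Brownian motion. Section 3.1 defines the jump processes, section 3.2 states the theorem, and section 3.3 proves it. Section 3.4 compares our hypotheses with those of \cite{KPS}.

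\section{The continuous process}

\subsection{Ranks}\label{sec:ranks}

Let $f:[0,\infty)\to\rr^n$ be continuous with $f(0)\in\WW^n$. A pair of continuous functions $x:[0,\infty)\to\WW^n$ and $y:[0,\infty)\to\rr^{n-1}$ \emph{solves the Skorokhod problem for $f$} if
\[
x_k=f_k+q_k^-y_k-q_k^+y_{k-1},\qquad k\in[n],
\]
and each $y_k$ starts at $0$, is nondecreasing, and is constant on every interval on which $x_k>x_{k+1}$.

For the gaps $x_k-x_{k+1}$, this is the reflection problem in the orthant $\rr_+^{n-1}$ with reflection matrix $\mathbf I-\mathcal Q$, where
\[
\mathcal Q_{k,k-1}=q_k^+,\qquad \mathcal Q_{k,k+1}=q_{k+1}^-,
\]
and the other entries of $\mathcal Q$ vanish. Theorem 1 of \cite{HR} says the following. If $\mathcal Q$ is nonnegative, with zero diagonal and spectral radius less than one, then for each continuous input starting in the orthant the reflection problem has exactly one continuous solution, and this solution is a continuous, non-anticipating function of the input.

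By \eqref{q}, the transpose of our $\mathcal Q$ is the transition matrix of a nearest-neighbor walk that is killed on leaving $[n-1]$ and always has a positive probability of stepping to the right. Hence $\mathcal Q^m\to0$, and the theorem applies.

We define $(R,\Lambda)$ as the solution for $f=R(0)+B$. That $\Lambda_k$ is the semimartingale local time of $R_k-R_{k+1}$ will come out of the proof of Theorem \ref{main}.

\subsection{A property of planar Brownian motion}

Call $t>0$ a \emph{cone time} of a pair of functions $(W_1,W_2)$ if, for some $r\in[0,t)$, both functions attain their minimum over $[r,t]$ at $t$. Much finer results than the next lemma are known (see \cite{Ev}, \cite{LG}), but it has a short direct proof.

\begin{lemma}\label{cone}
Let $(W_1,W_2)$ be a planar Brownian motion with constant drift and nonsingular covariance matrix. Almost surely, the set $\{W_1(t):t\text{ is a cone time}\}$ has Lebesgue measure zero.
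\end{lemma}

\begin{proof}
We may take $r$ rational in the definition. By stationarity of increments, it is then enough to treat $r=0$ and $W_1(0)=W_2(0)=0$. So let $G$ be the closed set of times at which both coordinates equal their running minima; we must show that $W_1(G)$ is null. By Girsanov's theorem, applied on bounded time intervals, we may assume that there is no drift.

Let $\tau_z$ be the first time that $W_1$ hits $-z$. The running minimum of $W_1$ is flat at only countably many levels. Thus, for all but countably many $z>0$, we have $-z\in W_1(G)$ if and only if $\tau_z\in G$. By scaling, $p=\pp(\tau_z\in G)$ does not depend on $z>0$, and by Fubini's theorem it suffices to show that $p=0$.

Let $E$ be the event that $W_2$ attains its minimum over $[\tau_1,\tau_2]$ at $\tau_2$, and let $\Delta=W_2(\tau_2)-W_2(\tau_1)$. By the strong Markov property, $\pp(E)=p$, and $(\one_E,\Delta)$ is independent of $W_2(\tau_1)$. If $\tau_2\in G$, then $E$ occurs and $W_2(\tau_1)+\Delta\le0$. Writing $F$ for the distribution function of $W_2(\tau_1)$, we obtain
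\[
\pp(E)=p=\pp(\tau_2\in G)\le\ev\big[\one_E\,F(-\Delta)\big].
\]
Given the path of $W_1$, the variable $W_2(\tau_1)$ is Gaussian with positive variance, because the covariance matrix is nonsingular. Hence $F<1$ everywhere, and the display forces $\pp(E)=0$.
\end{proof}

\section{Scaling limit of the jump processes}

\subsection{The particle system}

Fix $a,b>0$ and, for $k\in[n]$, numbers $\lambda_k^R,\lambda_k^L\in\rr$, $\sigma_k^R,\sigma_k^L>0$ and $\theta_k^R,\theta_k^L\ge0$. For each large $N$, let $S_k^R,S_k^L$, $k\in[n]$, be independent renewal counting processes with strictly positive waiting times. The waiting times of $S_k^R$ have mean $(a+\lambda_k^R/\sqrt N)^{-1}$ and variance $(\sigma_k^R)^2$. Those of $S_k^L$ have mean $(b+\lambda_k^L/\sqrt N)^{-1}$ and variance $(\sigma_k^L)^2$. The initial configuration $\Gamma(0)\in\mathbb Z^n\cap\WW^n$ is independent of these processes. The dependence on $N$ is suppressed until we rescale.

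The positions of the particles are
\begin{equation}\label{walk}
\Gamma_k(t)=\Gamma_k(0)+S_k^R\big(T_k^R(t)\big)-S_k^L\big(T_k^L(t)\big),\qquad k\in[n],
\end{equation}
where, with $e_k(t)=\one_{\{\Gamma_k(t)\le\Gamma_{k+1}(t)\}}$ for $k\in[n-1]$ and $e_0=e_n=0$,
\begin{equation}\label{clocks}
\begin{split}
T_k^R(t)&=\int_0^t\big(1-e_{k-1}(s)\big)\big(1+(\theta_k^R-1)e_k(s)\big)\,\dd s,\\
T_k^L(t)&=\int_0^t\big(1-e_k(s)\big)\big(1+(\theta_k^L-1)e_{k-1}(s)\big)\,\dd s.
\end{split}
\end{equation}
Thus, in a group of particles sharing a site, only the first can step to the right and only the last can step to the left, and these two clocks run at modified speeds. The equations determine the path uniquely, one jump after another.

These are the equations of \cite[Lemma 6]{KPS}. We have put ``$\le$'' instead of ``$=$'' in $e_k$ so that they remain meaningful if two neighbors jump across each other at the same instant, which is possible when the waiting times have atoms. A nonpositive gap cannot decrease, so in all cases $\Gamma_k-\Gamma_{k+1}\ge-1$.

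Set
\begin{gather*}
p_k^-=a(\theta_k^R-1)+b,\qquad p_k^+=b(\theta_k^L-1)+a,\\
d_k=a(\theta_k^R-1)-b(\theta_k^L-1),\qquad c_k=p_k^-+p_{k+1}^+=a\theta_k^R+b\theta_{k+1}^L .
\end{gather*}
Expanding \eqref{clocks} gives $aT_k^R(t)-bT_k^L(t)=(a-b)t+\int_0^tv_k(e(s))\,\dd s$, where
\begin{equation}\label{v}
v_k(e)=p_k^-e_k-p_k^+e_{k-1}-d_k\,e_{k-1}e_k .
\end{equation}
The rescaled positions and collision times are\footnote{$Y^N$ and $\widetilde Y^N$ are the diffusively rescaled processes $\mathfrak Y^N$ and $\widetilde{\mathfrak Y}^N$ of \cite{KPS}. The formulas repeated in the statement of Theorem 8 there omit the factor $\sqrt N$ and have $\theta_k^L$ in place of $\theta_{k+1}^L$.}
\begin{align*}
\Gamma_k^N(t)&=N^{-1/2}\big(\Gamma_k(Nt)-(a-b)Nt\big),&&k\in[n],\\
Y_k^N(t)&=c_k\sqrt N\int_0^te_k(Ns)\,\dd s,&&k\in[n-1],\\
\widetilde Y_k^N(t)&=\sqrt N\int_0^te_k(Ns)\,e_{k+1}(Ns)\,\dd s,&&k\in[n-2].
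\end{align*}

\subsection{The diffusion limit}

\begin{asmp}\label{asmp}
(i) For every $k\in[n-1]$, we have $p_k^-\ge0$ and $p_{k+1}^+>0$.

(ii) For some $\varepsilon>0$, the moments of order $2+\varepsilon$ of the waiting times are bounded uniformly in $N$.
\end{asmp}

The parameters of the limit are
\begin{equation}\label{par}
\begin{gathered}
\mu_k=\lambda_k^R-\lambda_k^L,\qquad \sigma_k^2=a^3(\sigma_k^R)^2+b^3(\sigma_k^L)^2,\\
q_k^-=p_k^-/c_k,\qquad q_{k+1}^+=p_{k+1}^+/c_k ,
\end{gathered}
\end{equation}
so part (i) of the assumption is just \eqref{q}. For processes, $\Rightarrow$ denotes convergence in distribution with respect to uniform convergence on compact time intervals.

We first recall the classical central limit theorem for renewal processes (cf.\ \cite[Theorem 14.6]{Bi}), with its usual proof. Put
\[
Z_k^{R,N}(t)=\frac{S_k^R(Nt)-aNt}{\sqrt N},\qquad Z_k^{L,N}(t)=\frac{S_k^L(Nt)-bNt}{\sqrt N}.
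\]

\begin{lemma}\label{fclt}
Under Assumption \ref{asmp}(ii), these $2n$ processes converge jointly in distribution to independent Brownian motions $Z_k^R$, $Z_k^L$, with drifts $\lambda_k^R$, $\lambda_k^L$ and variances $a^3(\sigma_k^R)^2$, $b^3(\sigma_k^L)^2$.
\end{lemma}

\begin{proof}
By independence it suffices to treat one process, say $S=S_k^R$. Let $U(m)$ be the time of its $m$-th jump, and let $a_N=a+\lambda_k^R/\sqrt N$. The moment bound implies Lindeberg's condition, so Donsker's theorem for triangular arrays \cite{Pr} gives
\[
V^N(t):=N^{-1/2}\big(\lfloor Nt\rfloor-a_NU(\lfloor Nt\rfloor)\big)\Rightarrow a\,\sigma_k^R\,\beta(t),
\]
with $\beta$ a standard Brownian motion. In particular $U(\lfloor Nt\rfloor)/N\Rightarrow t/a$, and hence $s^N(t):=S(Nt)/N\Rightarrow at$. Since $U(S(Nt))\le Nt<U(S(Nt)+1)$,
\[
V^N\big(s^N(t)+1/N\big)-N^{-1/2}\le Z_k^{R,N}(t)-\lambda_k^Rt\le V^N\big(s^N(t)\big).
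\]
The two outer processes converge jointly to the same limit $a\,\sigma_k^R\,\beta(at)$.
\end{proof}

\begin{thm}\label{main}
Suppose that Assumption \ref{asmp} holds and that $\Gamma^N(0)$ converges in distribution to $R(0)$. Then, as $N\to\infty$,
\[
\big(\Gamma^N,Y^N,\widetilde Y^N\big)\Rightarrow(R,\Lambda,0),
\]
where $(R,\Lambda)$ is the solution of \eqref{ranks} with the parameters \eqref{par}. Moreover, $\Lambda_k$ is the local time at the origin of $\xi_k=R_k-R_{k+1}$, that is, $\Lambda_k(t)=\int_0^t\one_{\{\xi_k(s)=0\}}\,\dd\xi_k(s)$.
\end{thm}

\begin{cor}\label{gaps}
Let $Q_k^N=\Gamma_k^N-\Gamma_{k+1}^N$. Suppose that Assumption \ref{asmp} holds and that $Q^N(0)$ converges in distribution to $\xi(0)$. Then $(Q^N,Y^N,\widetilde Y^N)\Rightarrow(\xi,\Lambda,0)$. Here $\xi$ is the reflected Brownian motion in $\rr_+^{n-1}$ started at $\xi(0)$, with drift $(\mu_k-\mu_{k+1})_k$, tridiagonal covariance matrix
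\[
\mathcal A_{k,k}=\sigma_k^2+\sigma_{k+1}^2,\qquad \mathcal A_{k,k+1}=\mathcal A_{k+1,k}=-\sigma_{k+1}^2,
\]
and reflection matrix $\mathbf I-\mathcal Q$, and $\Lambda$ is the vector of its local times on the faces.
\end{cor}

The corollary follows by applying the theorem after translating all particles by $-\Gamma_n(0)$, which changes none of $Q^N$, $Y^N$ and $\widetilde Y^N$. Theorem \ref{main} and Corollary \ref{gaps} contain Theorems 11 and 8 of \cite{KPS}, respectively (see section \ref{sec:hyp}).

\subsection{Two linear forms and a change of time}

The next lemma concerns a block of three or more particles that is not in contact with the others. It provides two linear forms that are pushed upward by every collision inside the block.

\begin{lemma}\label{forms}
Suppose that Assumption \ref{asmp}(i) holds, and let $i,j\in[n]$ with $j\ge i+2$. There are linearly independent linear forms $\phi_1,\phi_2$ on $\rr^n$ that are nonnegative on $\WW^n$, vanish when $x_i=\cdots=x_j$, and satisfy
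\begin{equation}\label{push}
\phi_\nu\big(v(e)\big)\ge\sum_{k=i}^{j-1}c_ke_k,\qquad \nu=1,2,
\end{equation}
for every vector $e$ of zeros and ones with $e_{i-1}=e_j=0$.
\end{lemma}

\begin{proof}
For $M>0$, the form
\[
\phi^M(x)=\sum_{\ell=i+1}^jM^\ell\,(x_i-x_\ell)
\]
is nonnegative on $\WW^n$ and vanishes when $x_i=\cdots=x_j$. If $e_i=\cdots=e_{j-1}=0$, then $v_i(e)=\cdots=v_j(e)=0$, and both sides of \eqref{push} are zero. Otherwise, let $m$ be the largest index in $\{i+1,\ldots,j\}$ with $e_{m-1}=1$. By \eqref{v}, we have $v_i(e)=p_i^-e_i\ge0$, $v_m(e)=-p_m^+<0$, and $v_\ell(e)=0$ for $m<\ell\le j$. Hence
\[
\phi^M\big(v(e)\big)\ge p_m^+M^m-\sum_{i<\ell<m}|v_\ell(e)|\,M^\ell\longrightarrow\infty\qquad\text{as }M\to\infty.
\]
There are finitely many vectors $e$, so $\phi^M$ satisfies \eqref{push} for all large $M$. Take two different large values of $M$. The resulting forms are not proportional, since $j-1>i$ and the coefficients of $x_j$ and $x_{j-1}$ in $\phi^M$ therefore have ratio $M$.
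\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{Step 1: Reduction to a single path.}
By \eqref{walk} and \eqref{v}, we have $\Gamma^N=X^N+A^N$, where
\begin{align}
X_k^N(t)&=\Gamma_k^N(0)+Z_k^{R,N}\big(T_k^R(Nt)/N\big)-Z_k^{L,N}\big(T_k^L(Nt)/N\big),\label{X}\\
A_k^N(t)&=\sqrt N\int_0^tv_k\big(e(Ns)\big)\,\dd s
=q_k^-Y_k^N(t)-q_k^+Y_{k-1}^N(t)-d_k\widetilde Y_{k-1}^N(t).\label{A}
\end{align}
The integrands in \eqref{clocks} are bounded, and they equal $1$ when there is no collision. Since every $c_\ell$ is positive, there is a constant $C$ such that
\begin{equation}\label{lag}
\big|T_k^R(Nt)/N-t\big|+\big|T_k^L(Nt)/N-t\big|\le\frac C{\sqrt N}\sum_\ell Y_\ell^N(t).
\end{equation}

The particle system is a measurable function of its initial configuration and the renewal processes. By Lemma \ref{fclt} and Skorokhod's representation theorem, we may therefore assume that, almost surely, $\Gamma^N(0)\to R(0)$ and $Z_k^{R,N}\to Z_k^R$, $Z_k^{L,N}\to Z_k^L$ locally uniformly. Put $B=Z^R-Z^L$ and $X=R(0)+B$, and let $(R,\Lambda)$ solve the Skorokhod problem for $X$.

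For each of the finitely many pairs $(i,j)$ in Lemma \ref{forms}, the planar Brownian motion $(\phi_1(X),\phi_2(X))$ has a nonsingular covariance matrix. Fix a sample point at which the above convergence holds, and at which the conclusion of Lemma \ref{cone} holds for all these planar motions. We shall show that, at this sample point, $(\Gamma^N,Y^N,\widetilde Y^N)\to(R,\Lambda,0)$ locally uniformly. It suffices to find, within any given subsequence, a further subsequence along which this is true.

\medskip
\noindent\textbf{Step 2: The new clock.}
Let $g^N$ be the inverse of the increasing homeomorphism $h^N(t)=t+\sum_kY_k^N(t)$ of $[0,\infty)$. Then
\begin{equation}\label{sum}
g^N(u)+\sum_kY_k^N\big(g^N(u)\big)=u,\qquad u\ge0 .
\end{equation}
All terms on the left are nondecreasing, so each is $1$-Lipschitz. The same is true of $c_k\widetilde Y_k^N\circ g^N$, whose increments are at most those of $Y_k^N\circ g^N$. By the Arzel\`a--Ascoli theorem, along a further subsequence,
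\[
g^N\to g,\qquad Y^N\circ g^N\to y,\qquad \widetilde Y^N\circ g^N\to\widetilde y
\]
locally uniformly. The limits are continuous and nondecreasing, start at $0$, and satisfy $c_k\,\dd\widetilde y_k\le\dd y_k$. We do not yet claim that $g$ is strictly increasing or unbounded.

By \eqref{sum}, the right-hand side of \eqref{lag} at $t=g^N(u)$ is at most $Cu/\sqrt N$. Hence \eqref{X} gives $X^N\circ g^N\to X\circ g$. In view of \eqref{A}, we conclude that $\Gamma^N\circ g^N$ converges locally uniformly to the continuous function
\begin{equation}\label{limit}
x=X\circ g+\alpha,\qquad \alpha_k=q_k^-y_k-q_k^+y_{k-1}-d_k\widetilde y_{k-1}.
\end{equation}
It takes values in $\WW^n$, because the gaps of $\Gamma^N$ are at least $-N^{-1/2}$.

If $x_k>x_{k+1}$ on a compact interval $I$, then uniform convergence shows that
\begin{equation}\label{apart}
e_k(Nt)=0\quad\text{for all }t\in g^N(I),\text{ once $N$ is large}.
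\end{equation}
Consequently, $\dd y_k$ is carried by $\{x_k=x_{k+1}\}$, and $\dd\widetilde y_k$ is carried by $\{x_k=x_{k+1}=x_{k+2}\}$.

\medskip
\noindent\textbf{Step 3: Triple collisions carry no mass.}
We claim that $\dd y_k$ does not charge the set of times at which $x_k$, $x_{k+1}$ and some third coordinate all coincide. By Step 2, this implies that $\widetilde y\equiv0$.

At such a time, the indices of the coordinates equal to $x_k$ form a block $\{i,\ldots,j\}$ with $i\le k<j$ and $j\ge i+2$. By continuity, this time lies in an interval $I=[r,r']$ with rational endpoints on which $x_{i-1}>x_i$ (if $i>1$) and $x_j>x_{j+1}$ (if $j<n$). There are countably many choices of $(i,j,I)$. It is therefore enough to fix one and to show that $\dd y_k$ does not charge the compact set
\[
D=\{u\in I:x_i(u)=\cdots=x_j(u)\}.
\]

Take the forms of Lemma \ref{forms}, and put $W_\nu=\phi_\nu(X)$ and $K_\nu=\phi_\nu(\alpha)$ for $\nu=1,2$. By \eqref{apart}, the inequality \eqref{push} applies to $e(Nt)$ for all $t\in g^N(I)$ and all large $N$. Integrating it as in \eqref{A} and letting $N\to\infty$, we get
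\begin{equation}\label{dom}
K_\nu(u)-K_\nu(s)\ge y_k(u)-y_k(s)\ge0,\qquad r\le s\le u\le r'.
\end{equation}
By \eqref{limit}, the function $W_\nu\circ g+K_\nu=\phi_\nu(x)$ is nonnegative, and it vanishes on $D$. Hence, for $u\in D$ and $s\in[r,u]$,
\[
W_\nu\big(g(u)\big)=-K_\nu(u)\le-K_\nu(s)\le W_\nu\big(g(s)\big),\qquad\nu=1,2.
\]
Since $g$ maps $[r,u]$ onto $[g(r),g(u)]$, either $g(u)=g(r)$, or $g(u)$ is a cone time of $(W_1,W_2)$. By our choice of the sample point, the set $K_1(D)=-W_1(g(D))$ has Lebesgue measure zero.

The function $K_1$ is continuous and nondecreasing on $I$, so it maps the measure $\dd K_1$ to Lebesgue measure on $K_1(I)$. Together with \eqref{dom}, this gives
\[
\int_D\dd y_k\le\int_D\dd K_1\le\mathrm{Leb}\big(K_1(D)\big)=0,
\]
as claimed.

\medskip
\noindent\textbf{Step 4: Back to the original clock.}
Since $\widetilde y\equiv0$, Step 2 says that $(x,y)$ solves the Skorokhod problem for $X\circ g$. So does $(R\circ g,\Lambda\circ g)$, directly from the definition, because $g$ is continuous and nondecreasing with $g(0)=0$. By uniqueness,
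\[
x=R\circ g,\qquad y=\Lambda\circ g .
\]
Let $h(t)=t+\sum_k\Lambda_k(t)$, an increasing homeomorphism of $[0,\infty)$. Passing to the limit in \eqref{sum} now gives $h(g(u))=u$, so $g=h^{-1}$. When increasing homeomorphisms of $[0,\infty)$ converge to a homeomorphism, their inverses converge locally uniformly. Thus $h^N\to h$, and
\[
\big(\Gamma^N,Y^N,\widetilde Y^N\big)=\big(\Gamma^N,Y^N,\widetilde Y^N\big)\circ g^N\circ h^N\longrightarrow(x,y,0)\circ h=(R,\Lambda,0)
\]
locally uniformly. This proves the convergence.

Finally, we identify $\Lambda_k$. The gap $\xi_k$ is a continuous semimartingale with
\[
\dd\xi_k=\dd(B_k-B_{k+1})+\dd\Lambda_k-q_k^+\,\dd\Lambda_{k-1}-q_{k+1}^-\,\dd\Lambda_{k+1}.
\]
By the occupation time formula, the set $\{\xi_k=0\}$ is Lebesgue null. It carries $\dd\Lambda_k$, and by Step 3, transported by $h$, it is not charged by $\dd\Lambda_{k-1}$ or $\dd\Lambda_{k+1}$. Hence $\int_0^t\one_{\{\xi_k=0\}}\,\dd\xi_k=\Lambda_k(t)$.
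\end{proof}

\subsection{The hypotheses}\label{sec:hyp}

In \cite{KPS} the collision parameters $q_k^\pm$ are positive (section 1.1 and Assumption 1(i) there), which implies our Assumption \ref{asmp}(i). The moment condition is the same as ours. Assumption 1(ii) of \cite{KPS} requires in addition that $d_1,\ldots,d_n$ be nonpositive up to some index and nonnegative afterwards. We have not used this condition.

\begin{exm}
If $a=b=1$, then $p_k^-=\theta_k^R$, $p_k^+=\theta_k^L$ and $d_k=\theta_k^R-\theta_k^L$. Theorem \ref{main} applies to all positive $\theta_k^R$, $\theta_k^L$, whatever the signs of their differences. It also applies when $\theta_k^R=0<\theta_k^L$ for all $k$. The limit then has the totally asymmetric collisions of \cite{Wa}.
\end{exm}

\begin{rmk}
Assumption 1(i) of \cite{KPS} lists only the entries of $\mathcal Q$, so it does not repeat the standing positivity of the two extreme parameters $q_1^-$ and $q_n^+$. Some condition on these is necessary. Indeed, let $n=3$, $a=b=1$ and $\theta_1^R=\theta_3^L=0$, with the other $\theta$'s equal to $1$. The listed conditions hold, but three particles started at one site never move.

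What the proof in \cite{KPS} draws from its hypotheses (see Lemma 10 there), besides $c_k>0$ and $\mathcal Q\ge0$, is a vector $w\in\rr_+^{n-1}$ with
\[
\big(w^{\mathsf T}(\mathbf I-\mathcal Q)\big)_k\ge1,\quad k\in[n-1],\qquad d_{k+1}(w_k-w_{k+1})\ge0,\quad k\in[n-2].
\]
Our proof also works under these conditions, whatever the signs of $q_1^-$ and $q_n^+$. The first inequality shows that all $w_k\ge1$ and that $\mathcal Q$ has spectral radius less than one. Lemma \ref{forms} then holds with $\phi_1(x)=\sum_{k=i}^{j-1}w_k(x_k-x_{k+1})$ and $\phi_2(x)=M\phi_1(x)+x_i-x_{i+1}$ for large $M$, because \eqref{v} gives, when $e_{i-1}=e_j=0$,
\[
\phi_1\big(v(e)\big)\ge\sum_{k=i}^{j-1}\big(w^{\mathsf T}(\mathbf I-\mathcal Q)\big)_k\,c_ke_k+\sum_{k=i}^{j-2}d_{k+1}(w_k-w_{k+1})\,e_ke_{k+1}.
\]
The rest of the proof is unchanged.
\end{rmk}

\begin{thebibliography}{KPS}

\bibitem[AB]{AB} \textsc{Atar, R. \& Budhiraja, A.} (2024). Diffusion limits in the quarter plane and non-semimartingale reflected Brownian motion. arXiv:2403.00320.

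\bibitem[BW]{BW} \textsc{Bhardwaj, S. \& Williams, R. J.} (2009). Diffusion approximation for a heavily loaded multi-user wireless communication system with cooperation. \emph{Queueing Syst.} \textbf{62}, 345--382.

\bibitem[Bi]{Bi} \textsc{Billingsley, P.} (1999). \emph{Convergence of Probability Measures}, 2nd ed. Wiley, New York.

\bibitem[CK]{CK} \textsc{Costantini, C. \& Kurtz, T. G.} (2019). Markov selection for constrained martingale problems. \emph{Electron. J. Probab.} \textbf{24}. arXiv:1901.10770.

\bibitem[Ev]{Ev} \textsc{Evans, S. N.} (1985). On the Hausdorff dimension of Brownian cone points. \emph{Math. Proc. Cambridge Philos. Soc.} \textbf{98}, 343--353.

\bibitem[HR]{HR} \textsc{Harrison, J. M. \& Reiman, M. I.} (1981). Reflected Brownian motion on an orthant. \emph{Ann. Probab.} \textbf{9}, 302--308.

\bibitem[KPS]{KPS} \textsc{Karatzas, I., Pal, S. \& Shkolnikov, M.} (2016). Systems of Brownian particles with asymmetric collisions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{52}, 323--354. arXiv:1210.0259.

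\bibitem[Ku]{Ku} \textsc{Kurtz, T. G.} (1990). Martingale problems for constrained Markov processes. In \emph{Recent Advances in Stochastic Calculus}, 151--168. Springer, New York.

\bibitem[KM]{KM} \textsc{Kushner, H. J. \& Martins, L. F.} (1991). Numerical methods for stochastic singular control problems. \emph{SIAM J. Control Optim.} \textbf{29}, 1443--1475.

\bibitem[LG]{LG} \textsc{Le Gall, J.-F.} (1987). Mouvement brownien, c\^ones et processus stables. \emph{Probab. Theory Related Fields} \textbf{76}, 587--627.

\bibitem[Pr]{Pr} \textsc{Prokhorov, Yu. V.} (1956). Convergence of random processes and limit theorems in probability theory. \emph{Theory Probab. Appl.} \textbf{1}, 157--214.

\bibitem[RS]{RS} \textsc{R\'acz, M. Z. \& Shkolnikov, M.} (2015). Multidimensional sticky Brownian motions as limits of exclusion processes. \emph{Ann. Appl. Probab.} \textbf{25}, 1155--1188.

\bibitem[Re]{Re} \textsc{Reiman, M. I.} (1984). Open queueing networks in heavy traffic. \emph{Math. Oper. Res.} \textbf{9}, 441--458.

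\bibitem[RW]{RW} \textsc{Reiman, M. I. \& Williams, R. J.} (1988). A boundary property of semimartingale reflecting Brownian motions. \emph{Probab. Theory Related Fields} \textbf{77}, 87--97.

\bibitem[Sa]{Sa} \textsc{Sarantsev, A.} (2015). Triple and simultaneous collisions of competing Brownian particles. \emph{Electron. J. Probab.} \textbf{20}, no.~29.

\bibitem[SS]{SS} \textsc{Sasamoto, T. \& Spohn, H.} (2015). Point-interacting Brownian motions in the KPZ universality class. \emph{Electron. J. Probab.} \textbf{20}, no.~87.

\bibitem[Wa]{Wa} \textsc{Warren, J.} (2007). Dyson's Brownian motions, intertwining and interlacing. \emph{Electron. J. Probab.} \textbf{12}, 573--590.

\bibitem[Wi]{Wi} \textsc{Williams, R. J.} (1998). An invariance principle for semimartingale reflecting Brownian motions in an orthant. \emph{Queueing Syst.} \textbf{30}, 5--25.

\end{thebibliography}

\end{document}
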